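\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\cl}{cl}

\title[$\cG$-Unique Lattice Path Matroids]{Almost All Connected
Fundamental Lattice Path Matroids Are Determined by Their
$\cG$-Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonin and de Mier proved that a lattice path matroid is determined by
its configuration exactly when it is a fundamental transversal matroid.
They left open whether Derksen's $\cG$-invariant, which is weaker than
the configuration, also determines these matroids. We show that it
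determines almost all of the connected ones among all matroids. Hence
the number of $\cG$-unique connected lattice path matroids on $[n]$ is
asymptotic to $3^{n-2}/2$. The proof goes through a sufficient
condition for $\cG$ uniqueness that can be checked on the lattice path
diagram. We also show that every connected fundamental lattice path
matroid is determined by the refinement of the $\cG$-invariant in which
its last element is marked.
\end{abstract}

\maketitle

\section{Introduction}

Each ordering of the ground set of a matroid $M$ gives a word in $0$
and $1$, whose $i$th letter is the amount by which the $i$th element
raises the rank of its predecessors. The formal sum of these words is
Derksen's invariant $\cG(M)$ \cite{Derksen}. Every valuative matroid
invariant, the Tutte polynomial included, is a specialization of it
\cite{DF}. In turn, Bonin and Kung \cite{BK} showed that $\cG(M)$ is a
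function of Eberhardt's \emph{configuration} of $M$ \cite{Eberhardt},
which consists of $|E(M)|$ and the abstract lattice of cyclic flats,
labeled by sizes and ranks. The configuration carries strictly more
information.

A matroid is \emph{Tutte unique}, \emph{$\cG$ unique}, or
\emph{configuration unique} if the invariant in question determines it,
up to isomorphism, among all matroids. De Mier \cite{deMier} proved
that nested matroids are Tutte unique. Ferroni and Fink \cite{FF} and
Bonin \cite{Bonin} studied matroids that are singled out by maximizing
valuative invariants. The work closest to ours is that of Bonin and de
Mier \cite{BM}, who proved that the configuration-unique lattice path
matroids are exactly the \emph{fundamental} ones, that is, those that
are fundamental transversal matroids. They found that $(3^{n-2}+1)/2$
of the connected lattice path matroids on $[n]$ are fundamental, and,
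just before \cite[Theorem 4.5]{BM}, they pointed out that the $\cG$
uniqueness of these matroids is open. It is not a formal consequence of
their theorem, since \cite[Section 6]{BM} gives many
configuration-unique matroids that are not $\cG$ unique.

Our main result, Theorem \ref{thm:main}, settles this problem
asymptotically: the proportion of connected fundamental lattice path
matroids on $[n]$ that are $\cG$ unique tends to $1$. So the upper
bound $(3^{n-2}+1)/2$ that \cite{BM} gives for the number of
$\cG$-unique connected lattice path matroids is asymptotically exact.
In Theorem \ref{thm:marked}, we show that every connected fundamental
lattice path matroid is determined by its $\cG$-invariant once we also
record where its last element occurs in each ordering. In Section
\ref{sec:criterion}, we recover this extra information from the
$\cG$-invariant itself, on both sides of a suitable parallel class.
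This gives a sufficient condition for $\cG$ uniqueness, Theorem
\ref{thm:criterion}. In Section \ref{sec:counting}, we prove that
almost all diagrams satisfy that condition. We do not decide whether
\emph{every} fundamental lattice path matroid is $\cG$ unique.

\section{Background}\label{sec:background}

Our matroid terminology follows Oxley \cite{Oxley}, and results in
\cite{BM} are cited by their numbers in the arXiv version. We write
$\cZ(M)$ for the lattice of cyclic flats of $M$. The \emph{type} of
$X\subseteq E(M)$ is $\tau(X)=(|X|-r(X),r(X))$, and
$\tau(M)=\tau(E(M))$. For a vector $c=(x,y)$, we set $|c|=x+y$.

\subsection{The $\cG$-invariant and chains of cyclic flats}

Let $H$ be the rational vector space with the words in $0$ and $1$ as a
basis, equipped with the shuffle product. It is a polynomial ring
\cite{Radford}, so $H$ and $H\otimes H$ are unique factorization
domains. The \emph{degree} of a word, or of a tensor product of words,
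is its total length. The $\cG$-invariants of matroids span $H$, and
$\cG(M\oplus N)=\cG(M)\cG(N)$ \cite{Derksen,DF}. The numbers of zeros
and ones in any word of $\cG(M)$ give $\tau(M)$.

For distinct $e_1,\ldots,e_j\in E(M)$, the \emph{marked invariant}
$\cG(M,e_1,\ldots,e_j)$ records how many orderings of $E(M)$ give a
prescribed word and have $e_1,\ldots,e_j$ in prescribed positions. It
is $\cG(M)$ when $j=0$, and when $j=1$ it is an analogue of Brylawski's
pointed Tutte polynomial \cite{Brylawski}. A \emph{chain count} is the
number of chains of cyclic flats whose members have prescribed types
and prescribed intersections with $\{e_1,\ldots,e_j\}$. The next lemma
combines ideas from \cite{BK,DF,FO,Hampe}.

\begin{lemma}\label{lem:counts}
For matroids on a fixed set $E$ with fixed marked elements, the chain
counts are linear functions of the marked invariant, and conversely.
\end{lemma}

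\begin{proof}
For a chain $X_1\subseteq\cdots\subseteq X_l$ of subsets of $E$ and
integers $r_1,\ldots,r_l$, consider the indicator function of the set
of matroids on $E$ in which $r(X_i)=r_i$ for all $i$. Let $V$ be the
span of these functions. Define $V'$ in the same way, but also require
each $X_i$ to be a cyclic flat. We show that $V=V'$.

Set $X_0=\emptyset$ and $X_{l+1}=E$. The sets $X_1,\ldots,X_l$ are
cyclic flats of $M$ if and only if, for each $i\in[l]$, the minor
$M|X_i/X_{i-1}$ has no coloops and $M|X_{i+1}/X_i$ has no loops.
Requiring given disjoint sets to consist of loops and of coloops of
these minors amounts to prescribing ranks on a refinement of the chain.
So inclusion/exclusion gives $V'\subseteq V$.

Derksen and Fink \cite{DF} proved that the functions in $V$ are
valuative, and that a valuative function is determined by its values on
nested matroids (those whose cyclic flats form a chain). The cyclic
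flats of a nested matroid $K$, with their ranks, give a function in
$V'$. It is $1$ on a nested matroid $K'$ if
$\cZ(K)\subseteq\cZ(K')$ and the ranks agree, and is $0$ otherwise.
This relation is a partial order, so by triangularity every function on
the nested matroids is the restriction of a function in $V'$. Thus,
$V=V'$.

Now average over the permutations of $E$ that fix the marked elements.
This shows that the entries of the marked invariant span the invariant
subspace of $V$, and that the chain counts span that of $V'$.
\end{proof}

If $S\subseteq S'$ are cyclic flats, then $\cZ(M|S'/S)$ is a copy of
the interval $[S,S']$ of $\cZ(M)$, with all types shifted by $\tau(S)$.
So Lemma \ref{lem:counts} has the following consequence (compare
\cite{BK}).

\begin{cor}\label{cor:tensor}
Let $M$ have no loops or coloops. Then $\cG(M)$ determines the sum of
$\cG(M|S_1/S_0)\otimes\cdots\otimes\cG(M|S_l/S_{l-1})$ over the chains
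$\emptyset=S_0\subseteq\cdots\subseteq S_l=E(M)$ of cyclic flats of any
prescribed types.
\end{cor}

Crapo's invariant $\beta(M)$ \cite{Crapo} is a coefficient of the Tutte
polynomial, so it is a linear function of $\cG(M)$. When
$|E(M)|\geq2$, it is positive if $M$ is connected and zero otherwise.
The next lemma is a counterpart of the irreducibility theorem for Tutte
polynomials in \cite{MMN}.

\begin{lemma}\label{lem:irred}
If $M$ is connected and $|E(M)|\geq 2$, then $\cG(M)$ is irreducible in
$H$.
\end{lemma}

\begin{proof}
The factors of $\cG(M)$ are homogeneous. Since $\cG$-invariants span
$H$, the linear function $\beta$ vanishes on every product of two
homogeneous elements of positive degree, whereas $\beta(M)>0$.
\end{proof}

Let $M$ be connected. A \emph{slice} of $M$ is a pair $(S,S')$ of
cyclic flats with $S\subsetneq S'$. When we speak of its ground set,
size, rank, type, or connectedness, we mean that of $M|S'/S$. This
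minor has no loops or coloops, so it has at least two elements. Slices
$(S,S')$ and $(T,T')$ are \emph{stacked} if $S'\subseteq T$ or
$T'\subseteq S$. A \emph{flacet} is a proper nonempty cyclic flat $F$
for which $M|F$ and $M/F$ are connected. By applying $\beta$ to some of
the factors in Corollary \ref{cor:tensor}, we see that $\cG(M)$
determines which types occur for flacets, for connected slices, and for
stacked pairs of connected slices.

\begin{lemma}\label{lem:split}
Let $\emptyset\subsetneq X\subsetneq E(K)$. If $K|X$ and $K/X$ are
connected but $K$ is not, then the components of $K$ are $X$ and
$E(K)-X$.
\end{lemma}

\begin{proof}
The set $X$ lies in one component $Y$. Every other component of $K$ is
a component of $K/X$, so there is only one, and $Y-X$ is empty.
\end{proof}

\subsection{Parallel connections}\label{sec:parallel}

By a \emph{parallel class} we mean a cyclic flat $A$ of rank one. A
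slice $(S,S')$ \emph{includes} $A$ if $A\subseteq S'-S$. Let $N$ be
connected, and let $A$ be a parallel class for which $N/A$ has two
components, $L$ and $R$. Set $N_1=N|(L\cup A)$ and $N_2=N|(A\cup R)$.
Then $N$ is the parallel connection of $N_1$ and $N_2$, with all of $A$
shared. We use the following standard consequences (see
\cite{Brylawski} and \cite[Section 7.1]{Oxley}).
\begin{itemize}
\item[(P1)] The matroids $N_1$ and $N_2$ are connected and determine
$N$. Also, $\cl(L)=L\cup A$ and $\beta(N)=\beta(N_1)\beta(N_2)$.
\item[(P2)] The cyclic flats of $N$ are the sets $S_1\cup S_2$ where
$S_1\in\cZ(N_1)$ and $S_2\in\cZ(N_2)$ both contain $A$ or both avoid
$A$. In the first case, $N/(S_1\cup S_2)=N_1/S_1\oplus N_2/S_2$. In the
second, $N|(S_1\cup S_2)=N_1|S_1\oplus N_2|S_2$.
\item[(P3)] The slices of $N$ that include $A$ correspond to the pairs
of slices, one of $N_1$ and one of $N_2$, that include $A$. If the
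latter have types $u_1$ and $u_2$, then the combined slice has type
$u_1+u_2-\tau(A)$, and its $\beta$-invariant is the product of theirs.
The ground set of any other connected slice of $N$ lies in $L$ or in
$R$.
\end{itemize}

\subsection{Lattice path matroids}

A connected lattice path matroid $M$ on $[n]$, with $n\geq2$, is given
by two paths of unit east and north steps from $(0,0)$ to $\tau(M)$
that meet only at their ends. Its bases are the sets of positions of
north steps in the paths that stay between these two. Transposing the
diagram gives $M^*$, and rotating it by $180^\circ$ gives the image of
$M$ under $i\mapsto n+1-i$.

An \emph{upper corner} is a point where the upper path turns from east
to north, and a \emph{lower corner} is a point where the lower path
turns from north to east. We need the following results of \cite{BM06}
(see also \cite[Section 2.3]{BM}). An upper corner $a=(a_1,a_2)$ gives
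the flacet $[1,|a|]$, of type $a$. A lower corner $b=(b_1,b_2)$ gives
the flacet $[|b|+1,n]$, of type $\tau(M)-b$. The remaining proper
nonempty connected cyclic flats are the intersections $[|b|+1,|a|]$
with $b_1<a_1$.

By \cite[Section 4]{BM}, the matroid $M$ is fundamental if and only if
each upper corner $a$ and lower corner $b$ satisfy either $a_1<b_1$ and
$a_2\leq b_2$, or $b_1\leq a_1$ and $b_2<a_2$. In that case, all pairs
of cyclic flats are modular. Let $\cF_n$ be the set of connected
fundamental lattice path matroids on $[n]$; by \cite[Theorem 5.4]{BM},
$|\cF_n|=(3^{n-2}+1)/2$.

For $M\in\cF_n$, the corners and the two ends of the diagram form an
increasing sequence
$$(0,0)=c_0,\ c_1,\ \ldots,\ c_s,\ c_{s+1}=\tau(M),$$
whose terms we call the \emph{nodes} of $M$. The sequences of lattice
points that arise, with $c_1,\ldots,c_s$ labeled upper or lower, are
exactly those that have $|c_{s+1}|=n$ and the following property.
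\begin{itemize}
\item[($*$)] Both coordinates of each $c_{i+1}-c_i$ are positive,
except that the first may be zero when $c_i$ is a lower corner and
$c_{i+1}$ is an upper corner, and the second may be zero when $c_i$ is
an upper corner and $c_{i+1}$ is a lower corner.
\end{itemize}
For $i<j$, set $X_{i,j}=[|c_i|+1,|c_j|]$.

\begin{lemma}\label{lem:lpm}
Let $M\in\cF_n$.
\begin{enumerate}
\item If $c_i$ is a lower corner, $c_j$ is an upper corner, and
$c_j-c_i$ has positive coordinates, then $X_{i,j}$ is a connected
cyclic flat of type $c_j-c_i$, and the components of $M/X_{i,j}$ are
$X_{0,i}$ and $X_{j,s+1}$. Thus, the only flacets are those given by
corners.
\item Each connected slice of $M$ has ground set $X_{i,j}$ and type
$c_j-c_i$ for some $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part (1), the flacets $X_{0,j}$ and $X_{i,s+1}$ form a modular pair
with union $[n]$ and intersection $X_{i,j}$. This gives the type, and
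it gives $M/X_{i,j}=M/X_{0,j}\oplus M/X_{i,s+1}$.

It follows that each cyclic flat is a union of sets $X_{h,h+1}$, and
that its type is the sum of the corresponding vectors $c_{h+1}-c_h$. So
for part (2) we need only show that the ground set of a connected slice
$(S,S')$ is an interval. It lies in a component $I$ of $M|S'$ and in a
component $I'$ of $M/S$, so it is $I\cap I'$. These are connected
cyclic flats of $M$ and $M^*$, respectively, so they are intervals.
\end{proof}

\section{Reconstruction when one element is marked}\label{sec:marked}

Two elements of a matroid are \emph{clones} if transposing them is an
automorphism. This is an equivalence relation, and elements that lie in
the same cyclic flats are clones. The last two elements of a matroid in
$\cF_n$ are clones. We show that the marked invariant detects this, so
that the mark can be passed from one element to the next. The induction
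reverses the square-by-square and row-and-column construction of these
diagrams by Alexandersson and Jal \cite{AJ}.

\begin{thm}\label{thm:marked}
Let $M\in\cF_n$, let $N$ be any matroid, and let $e\in E(N)$. If
$\cG(N,e)=\cG(M,n)$, then some isomorphism from $N$ onto $M$ maps $e$
to $n$.
\end{thm}

\begin{proof}
We induct on $n$. Since $\cG(N)=\cG(M)$, the matroid $N$ is connected.
If $M$ has no corners, then $M$ is uniform, hence so is $N$, and the
result holds. Otherwise, we may assume that the last corner $c_s$ is a
lower corner, since the marked invariant of the dual is obtained by
reversing and complementing the words.

Let $B$ be the flacet $X_{s,s+1}$. Every cyclic flat of $M$ that
contains $n$ contains $B$. A nonempty cyclic flat $S$ that avoids $n$
lies in the flacet of the last upper corner. That flacet is disjoint
from $B$ and forms a modular pair with it, so
\begin{equation}\label{eq:skew}
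r(S\vee B)=r(S)+r(B)\qquad\text{for all }S\in\cZ(M)\text{ with }
n\notin S.
\end{equation}

By Lemma \ref{lem:counts}, $(N,e)$ and $(M,n)$ have the same chain
counts. So exactly one cyclic flat $B'$ of $N$ has type $\tau(B)$ and
contains $e$. Also, the cyclic flats that contain $B'$ are as numerous
as those that contain $e$. Therefore every cyclic flat that contains
$e$ contains $B'$.

For $S\in\cZ(N)$ with $e\notin S$, the least cyclic flat that contains
$S\cup e$ is thus $S\vee B'$. It follows that
$$r(S\vee B')=\sum(-1)^{l-1}r(Z_l),$$
where the sum is over the chains
$S\subsetneq Z_1\subsetneq\cdots\subsetneq Z_l$ of cyclic flats with
$e\in Z_1$. Indeed, inserting or removing $S\vee B'$ cancels all terms
except that of the chain $S\subsetneq S\vee B'$. So the chain counts
determine
$$\sum_{S\in\cZ(N),\ e\notin S}\bigl(r(S)+r(B')-r(S\vee B')\bigr),$$
and this sum is zero by Equation (\ref{eq:skew}). By submodularity, the
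term for $S$ is at least $r(S\cap B')$. Since $N$ has no loops, we get
$S\cap B'=\emptyset$ for all such $S$.

Each cyclic flat of $N$ therefore contains $B'$ or is disjoint from it,
so the elements of $B'$ are clones. The same holds for $B$ in $M$.
Choose $e'\in B'-e$. A cyclic flat of $N$ contains $e'$ if and only if
it contains $e$, so $(N,e,e')$ and $(M,n,n-1)$ have the same chain
counts. Lemma \ref{lem:counts} gives $\cG(N,e,e')=\cG(M,n,n-1)$. By
considering the orderings in which the first marked element comes last,
we get
$$\cG(N\del e,e')=\cG(M\del n,n-1).$$

All upper corners of $M$ are strictly to the left of $c_s$, so the
diagram of $M\del n$ is that of $M$ without its last column. Its
corners are those of $M$, possibly without $c_s$, so
$M\del n\in\cF_{n-1}$. By induction, there is an isomorphism
$\phi:N\del e\to M\del n$ with $\phi(e')=n-1$. The sets $\phi(B'-e)$
and $B-n$ have the same size and consist of clones of $n-1$. After
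composing $\phi$ with an automorphism of $M\del n$, we may assume that
they are equal.

Finally, a set $Y\subseteq E(N)-e$ spans $e$ if and only if it spans
$B'-e$. One direction holds since $B'$ is cyclic, and the other holds
since the closure of a circuit that contains $e$ is a cyclic flat. The
corresponding statement holds in $M$, so setting $\phi(e)=n$ extends
$\phi$ to an isomorphism from $N$ onto $M$.
\end{proof}

\section{A sufficient condition for $\cG$ uniqueness}
\label{sec:criterion}

In this section, a connected flat of extreme type takes the place of
the mark. We separate the data that lie on its two sides by unique
factorization, a device that was used for generating functions of
posets in \cite{HT,LW}.

For a connected matroid $K$, define an element of $H\otimes H$ by
$$\Psi(K)=\sum_{(S,S')}\beta(K|S'/S)\;\cG(K|S)\otimes\cG(K/S'),$$
where the sum is over all slices. Only connected slices contribute. By
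Corollary \ref{cor:tensor}, $\cG(K)$ determines $\Psi(K)$. For a
parallel class $A$, let $\Psi_A(K)$ be the same sum taken over the
slices that include $A$. Given $\tau(K)$, we can isolate the
contribution of the slices of any one type to either sum by counting
zeros and ones. In particular, $\Psi_A(K)$ determines its part that
comes from slices of rank one, namely,
$$\Phi_A(K)=\sum_{S\in\cZ(K),\ S\cap A=\emptyset}
\cG(K|S)\otimes\cG\bigl(K/(S\vee A)\bigr).$$

\begin{lemma}\label{lem:phi}
Let $M\in\cF_n$ have a parallel class $A$ that contains $1$ or $n$. Let
$K$ be a connected matroid with a parallel class $A'$. If
$\tau(K)=\tau(M)$ and $\Phi_{A'}(K)=\Phi_A(M)$, then some isomorphism
from $K$ onto $M$ maps $A'$ onto $A$.
\end{lemma}

\begin{proof}
By rotating the diagram, we may assume that $n\in A$. Mark an element
$e\in A'$. A chain in $\cZ(K)$ that starts at $\emptyset$ consists of
its last member $S$ that avoids $e$, a chain below $S$, and a chain in
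the interval $[S\vee A',E(K)]$. For a given $S$, the numbers of such
chains of given types are linear functions of $\cG(K|S)$ and of
$\cG(K/(S\vee A'))$, by Lemma \ref{lem:counts}. So $\tau(K)$ and
$\Phi_{A'}(K)$ determine the chain counts of $(K,e)$. Thus,
$\cG(K,e)=\cG(M,n)$, and Theorem \ref{thm:marked} applies.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $M\in\cF_n$ have nodes $c_0,\ldots,c_{s+1}$. Assume that, for some
$k\geq2$ and some $i$ and $j$ with $1\leq i<j\leq s$,
\begin{itemize}
\item[(a)] $c_i$ is a lower corner, $c_{i+1}$ and $c_j$ are upper
corners, and $c_{i+1}-c_i=(k-1,1)$,
\item[(b)] no flacet of $M$ has type $(k-1,1)$,
\item[(c)] neither $\tau(M)-c_i$ nor $\tau(M)-c_{i+1}$ is a corner,
\item[(d)] $|c_i|\geq n/2$, and
\item[(e)] for some function $\sigma(x,y)=px-qy$ with $p>0$, we have
$\sigma(c_j-c_i)>\sigma(c_{j'}-c_{i'})$ for all other pairs $i'<j'$.
\end{itemize}
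Then $M$ is $\cG$ unique.
\end{thm}

\begin{proof}
Set $L=X_{0,i}$, $A=X_{i,i+1}$, $R=X_{i+1,s+1}$, $X=X_{i,j}$, and
$t=c_j-c_i$. By Lemma \ref{lem:lpm}, $A$ is a parallel class, the
components of $M/A$ are $L$ and $R$, and $X$ is a connected cyclic flat
of type $t$. Set $M_1=M|(L\cup A)$ and $M_2=M|(A\cup R)$. These are
connected fundamental lattice path matroids, with $A$ at one end of
each. Condition (d) gives $|R|<|L|$.

Let $N$ be a matroid, on a set $E$, with $\cG(N)=\cG(M)$. It is
connected. We first decompose $N$ as a parallel connection, and then
identify the two sides.

\smallskip
\emph{Step 1: for each flacet $F$ of $N$ of type $\tau(A\cup R)$, there
is a parallel class $A'\subseteq F$ of size $k$ for which the
components of $N/A'$ are $F-A'$ and $E-F$.}

Let $\mathcal{P}$ be the set of pairs $A'\subsetneq F$ of cyclic flats
of $N$, of types $\tau(A)$ and $\tau(A\cup R)$, for which $N|F/A'$ and
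$N/F$ are connected. For such a pair, $A'$ is not a flacet by (b). So,
by Lemma \ref{lem:split}, the components of $N/A'$ are $F-A'$ and
$E-F$. Hence $F$ and $F^\circ=(E-F)\cup A'$ are flacets, and
$\tau(F^\circ)=\tau(L\cup A)$. The flat $F$ determines the pair, since
$A'=F\cap\cl(E-F)$.

For a proper nonempty cyclic flat $F$, set
$w_N(F)=\beta(N|F)\beta(N/F)$. For a pair in $\mathcal{P}$, property
(P1) gives
$$w_N(F)\,w_N(F^\circ)=\beta(N)\,\beta(N|F/A')\,\beta(N/F).$$
By Corollary \ref{cor:tensor}, the sum of the right side over
$\mathcal{P}$ depends only on $\cG(N)$. In $M$, the flacets $A\cup R$
and $L\cup A$ are the only ones of their types, by (c), so the only
such pair is $(A,A\cup R)$. Therefore
$$\sum_{(A',F)\in\mathcal{P}}w_N(F)\,w_N(F^\circ)
=w_M(A\cup R)\,w_M(L\cup A).$$
Corollary \ref{cor:tensor} also shows that the sums of $w_N$ over all
flacets of types $\tau(A\cup R)$ and $\tau(L\cup A)$ are $w_M(A\cup R)$
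and $w_M(L\cup A)$, respectively. In particular,
$w_N(F^\circ)\leq w_M(L\cup A)$, and so
$\sum_{\mathcal{P}}w_N(F)\geq w_M(A\cup R)$. Since $w_N$ is positive on
flacets, every flacet of type $\tau(A\cup R)$ occurs in $\mathcal{P}$.

\smallskip
\emph{Step 2: $N$ has a parallel class $A'$ of size $k$ for which
$N/A'$ has two components $L'$ and $R'$, with
$\tau(A'\cup R')=\tau(A\cup R)$, and a connected cyclic flat $X'$ of
type $t$ with $A'\subseteq X'\subseteq A'\cup R'$.}

The three minors given by the chain
$\emptyset\subsetneq X\subsetneq A\cup R\subsetneq[n]$ are connected.
By Corollary \ref{cor:tensor}, $N$ has a chain
$\emptyset\subsetneq X'\subsetneq F\subsetneq E$ of cyclic flats with
the same types and with connected minors. Set $L'=E-F$. By (e), no
flacet of $M$, and hence none of $N$, has type $t$. So, by Lemma
\ref{lem:split}, the components of $N/X'$ are $F-X'$ and $L'$.

If $N|F$ were disconnected, then the same lemma would give
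$$r(F-X')=r(F)-r(X')=r(N)-r(X'\cup L'),$$
so $F-X'$ would be a separator of $N$. Thus, $F$ is a flacet. Let $A'$
be as in Step 1, and set $R'=F-A'$. The set $X'\cup L'$ is a flat and
$A'\subseteq\cl(L')$, so $A'\subseteq X'$, as required.

Set $N_1=N|(L'\cup A')$ and $N_2=N|(A'\cup R')$. These have the same
types as $M_1$ and $M_2$.

\smallskip
\emph{Step 3: the connected slices of $N$ of type $t$ are exactly those
obtained by combining a slice of $N_1$ of rank one with a connected
slice of $N_2$ of type $t$, where both include $A'$.}

The following statements hold in $M$ by Lemma \ref{lem:lpm}(2), (d),
and (e), because stacked slices have disjoint ground sets. They concern
only types, so they hold in $N$ as well.
\begin{itemize}
\item[(i)] If a connected slice has type $u\neq t$, then
$\sigma(u)<\sigma(t)$.
\item[(ii)] No connected slice of type $t$ is stacked with a connected
slice that has type $t$ or size greater than $|L|$.
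\end{itemize}

Let $u_1$ and $u_2$ be the types of connected slices of $N_1$ and $N_2$
that include $A'$. Combine the first with the slice $(\emptyset,X')$ of
$N_2$. By (i), we get $\sigma(u_1)\leq\sigma(\tau(A))$, with equality
only if $u_1=\tau(A)$. Combining the second with the slice
$(\emptyset,A')$ of $N_1$ gives $\sigma(u_2)\leq\sigma(t)$. So
$u_1+u_2-\tau(A)=t$ if and only if $u_1=\tau(A)$ and $u_2=t$. Moreover,
since $p>0$, every slice of $N_1$ of rank one that includes $A'$ has
type $\tau(A)$, and so has ground set $A'$.

It remains to rule out a connected slice of type $t$ that does not
include $A'$. By (P2) and (P3), its minor would be that of a slice
$(T,T')$ of $N_1$ or of $N_2$ with either $A'\subseteq T$ or
$A'\cap T'=\emptyset$. In each of the four cases, the table gives two
stacked connected slices of $N$ that contradict (ii).
$$\begin{array}{c|c|c}
 & A'\subseteq T & A'\cap T'=\emptyset\\ \hline
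N_1 & (\emptyset,X'),\ (T\cup X',T'\cup X')
    & (T,T'),\ (T',T'\cup X')\\
N_2 & (\emptyset,L'\cup A'),\ (T\cup L',T'\cup L')
    & (T,T'),\ (T',(T'\vee A')\cup L')
\end{array}$$
In the first row, both slices of each pair have type $t$. In the
second, one has type $t$ and the ground set of the other contains
$L'\cup A'$.

\smallskip
\emph{Step 4: some isomorphism from $N_1$ onto $M_1$ maps $A'$ onto
$A$.}

Let $\Xi_N$ and $\Xi_M$ be the contributions of the slices of type $t$
to $\Psi_{A'}(N_2)$ and $\Psi_A(M_2)$. They are nonzero and homogeneous
of degree at most $|R|$. Step 3 applies to $M$ as well as to $N$. So,
by (P2) and (P3), comparing the contributions of the slices of type $t$
to $\Psi(N)=\Psi(M)$ gives
$$\Phi_{A'}(N_1)\,\Xi_N=\Phi_A(M_1)\,\Xi_M.$$

Both $\Phi_{A'}(N_1)$ and $\Phi_A(M_1)$ are homogeneous of degree
$|L|$. Consider the graded homomorphism $H\otimes H\to H$ that kills
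the nonempty words in the first factor. It maps $\Phi_{A'}(N_1)$ to
$\cG(N_1/A')$, which is irreducible by Lemma \ref{lem:irred}. So
$\Phi_{A'}(N_1)$ is irreducible, and hence prime. It does not divide
$\Xi_M$ since $|R|<|L|$, so it is a scalar multiple of $\Phi_A(M_1)$.
The scalar is $1$ because the coefficients of each of $\cG(N_1/A')$ and
$\cG(M_1/A)$ sum to $|L|!$. Now apply Lemma \ref{lem:phi}.

\smallskip
\emph{Step 5: some isomorphism from $N_2$ onto $M_2$ maps $A'$ onto
$A$.}

By (P2) and (P3), we have
$\Psi_{A'}(N)=\Psi_{A'}(N_1)\Psi_{A'}(N_2)$. A connected slice that
does not include $A'$ has size at most $|L|$, so its term in $\Psi(N)$
has degree greater than $|R|$. The same holds for $M$, and Step 4 gives
$\Psi_{A'}(N_1)=\Psi_A(M_1)$. Hence
$$\Psi_A(M_1)\bigl(\Psi_{A'}(N_2)-\Psi_A(M_2)\bigr)$$
has no terms of degree at most $|R|$. The first factor has the nonzero
constant term $\beta(M_1)$, and all terms of the second have degree at
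most $|R|$. So the second factor is zero. Thus,
$\Phi_{A'}(N_2)=\Phi_A(M_2)$, and Lemma \ref{lem:phi} applies.

\smallskip
The elements of $A$ are parallel, so the isomorphisms in Steps 4 and 5
can be chosen to agree on $A'$. By (P1), together they give an
isomorphism from $N$ onto $M$.
\end{proof}

\section{Enumeration of $\cG$-unique lattice path matroids}
\label{sec:counting}

We now show that Theorem \ref{thm:criterion} applies to almost every
matroid in $\cF_n$. Each choice of $\sigma$ proposes a pair of nodes
for condition (e). We use a random walk to show that different choices
usually propose pairs in different places. A counting argument then
shows that, given enough choices, one of those pairs usually satisfies
(a).

Let $\Omega$ be the set of vectors $(x,y)$ with $x,y>0$ for which $x$
and $y$ are both integers or both halves of odd integers. For
$0<u,v<1$,
\begin{equation}\label{eq:mgf}
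\sum_{(x,y)\in\Omega}u^xv^y=\frac{uv+\sqrt{uv}}{(1-u)(1-v)},
\end{equation}
which is $1$ exactly when $u+v+\sqrt{uv}=1$. Taking $u=v=1/3$ shows
that there is a random vector $\xi$ that takes each value
$\omega\in\Omega$ with probability $3^{-|\omega|}$. Let
$\xi_1,\xi_2,\ldots$ be independent copies of $\xi$, and set
$z_l=\xi_1+\cdots+\xi_l$.

Given $M\in\cF_n$, move each lower corner by $(-1/2,1/2)$. By ($*$),
the differences of consecutive nodes then lie in $\Omega$, and the new
sequence determines $M$. The event that $z_0,\ldots,z_{s+1}$ is this
sequence has probability $3^{-n}$; when it occurs, we say that the walk
\emph{traces} $M$. These events are disjoint and $|\cF_n|>3^n/18$. So,
for any subset of $\cF_n$, its proportion of $\cF_n$ is at most $18$
times the probability that the walk traces one of its members.

Call $\sigma(x,y)=px-qy$ \emph{balanced} if $0<p<q<2p$ and
$\EE\,e^{\sigma(\xi)}=1$. There are infinitely many balanced functions.
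Indeed, by Equation (\ref{eq:mgf}) with $u=e^p/3$ and $v=e^{-q}/3$,
each small $p>0$ gives a solution $q$, and $q/p\to1$ as $p\to0$. Also,
$\EE\,\sigma(\xi)<0$ by Jensen's inequality, and the coordinates of
$\xi$ have the same mean, so $q>p$.

Fix distinct balanced functions $\sigma_1,\ldots,\sigma_J$. For
$M\in\cF_n$, a pair $(i,j)$ with $i<j$ is \emph{$\sigma$-optimal} if it
maximizes $\sigma(c_j-c_i)$. We say that $M$ is \emph{typical} if, for
each $\alpha\in[J]$ and each $\sigma_\alpha$-optimal pair $(i,j)$,
\begin{itemize}
\item[(T1)] $[i-1,j+1]\cap[i',j']=\emptyset$ whenever $(i',j')$ is
$\sigma_{\alpha'}$-optimal and $\alpha'\ne\alpha$,
\item[(T2)] $\sigma_\alpha(c_j-c_i)>0$, and either
$0<|c_i|<|c_j|<n/2$ or $n/2<|c_i|<|c_j|<n$, and
\item[(T3)] $\tau(M)-c_h$ is not a node for any $h\in[i,j]$.
\end{itemize}
The proof of the next lemma uses standard methods for maximal segment
sums of random walks (see, e.g., \cite{KD}).

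\begin{lemma}\label{lem:typical}
The proportion of matroids in $\cF_n$ that are typical tends to $1$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
We say that an event is \emph{likely} if its probability tends to $1$.
It suffices to show that it is likely that the walk traces no atypical
member of $\cF_n$. Below, $\sigma$ and $\sigma'$ denote distinct
functions among $\sigma_1,\ldots,\sigma_J$.

By strict convexity, $\EE\,e^{\gamma\sigma(\xi)}<1$ for $0<\gamma<1$,
and $\EE\,e^{(\sigma+\sigma')(\xi)/2}<1$. Since the function in
Equation (\ref{eq:mgf}) is continuous, we can fix
$\gamma\in(1/2,1)$, $\delta>0$, and $\rho<1$ so that
$$\EE\,e^{\gamma\sigma(\xi)+\delta|\xi|}\leq\rho\qquad\text{and}\qquad
\EE\,e^{\gamma(\sigma+\sigma')(\xi)}\leq\rho$$
for all $\sigma$ and $\sigma'$. Fix $\varepsilon\in(0,1/12)$ with
$2\gamma(1-2\varepsilon)>1$. Call a pair $i<j$ \emph{$\sigma$-high} if
$|z_i|\leq n$ and $\sigma(z_j-z_i)\geq(1-2\varepsilon)\log n$. Note
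that this forces $i\leq n$.

\smallskip
\emph{Optimal pairs are high.} Multiplying the probability of each
$\omega\in\Omega$ by $e^{\sigma(\omega)}$ gives another probability
distribution, under which $\sigma$ has a finite positive mean $\mu$.
Let $l=\lfloor(1-3\varepsilon/4)(\log n)/\mu\rfloor$. By the law of
large numbers, under the new distribution it is likely that
$$(1-\varepsilon)\log n\leq\sigma(z_l)\leq(1-\varepsilon/2)\log n.$$
So, for large $n$, this has probability at least
$n^{\varepsilon/2-1}/2$ under the original distribution. The first
$\lfloor n/(2\EE|\xi|)\rfloor$ increments are likely to have total size
at most $n$, and they contain on the order of $n/\log n$ disjoint
blocks of length $l$. So it is likely that some pair $i<j$ has
$|z_j|\leq n$ and $\sigma(z_j-z_i)\geq(1-\varepsilon)\log n$. Moving
the lower corners changes these values by $O(1)$. Thus, it is likely
that if the walk traces $M\in\cF_n$, then every $\sigma$-optimal pair
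$(i,j)$ of $M$ is $\sigma$-high and has $\sigma(c_j-c_i)>0$.

\smallskip
\emph{Condition (T1).} Suppose that $l$ increments occur in at least
one of $z_j-z_i$ and $z_{j'}-z_{i'}$. Apply Markov's inequality to
$\exp(\gamma\sigma(z_j-z_i)+\gamma\sigma'(z_{j'}-z_{i'}))$. The
probability that $(i,j)$ is $\sigma$-high and $(i',j')$ is
$\sigma'$-high is at most $\rho^ln^{-2\gamma(1-2\varepsilon)}$. For
each $l$, there are $O(nl^3)$ choices of such pairs with $i\leq n$ and
$[i-1,j+1]\cap[i',j']\neq\emptyset$. The total probability is therefore
$O(n^{1-2\gamma(1-2\varepsilon)})$, which tends to $0$.

\smallskip
\emph{Condition (T2).} By Markov's inequality again, the probability
that $(i,j)$ is $\sigma$-high and $|z_j-z_i|>\log^2n$ is at most
$\rho^{j-i}e^{-\delta\log^2n}$. So it is likely that all high pairs
have $|z_j-z_i|\leq\log^2n$. For $x\in[0,n]$, let $\mathcal{A}_x$ be
the event that some $\sigma$-high pair $(i,j)$ has $|z_i|=x$. Once the
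walk reaches such a point $z_i$, the sequence $e^{\sigma(z_j-z_i)}$ is
a positive martingale that starts at $1$. The maximal inequality gives
\begin{equation}\label{eq:ville}
\Pr(\mathcal{A}_x)\leq n^{2\varepsilon-1}.
\end{equation}
So it is likely that $\mathcal{A}_x$ fails for all $x$ within $\sqrt n$
of $0$, $n/2$, or $n$. This gives (T2).

\smallskip
\emph{Condition (T3).} Let $d$ be the first coordinate minus the
second; it takes integer values on $\Omega$. Let $\mathcal{B}_y$ be the
event that the walk visits points $z$, $z'$, and $z''$ with
$$|z|=y,\qquad|z'|=n-y,\qquad|z''|=n,\qquad
-2\leq d(z)+d(z')-d(z'')\leq2.$$
If the likely events above occur and the walk traces a matroid in which
(T3) fails for $\sigma$, then $\mathcal{A}_x\cap\mathcal{B}_y$ occurs
for some integers $x$ and $y$ with
$$\sqrt n\leq x\leq n-\sqrt n\qquad\text{and}\qquad
x\leq y\leq x+\log^2n.$$

Now let $l=\lfloor n^{1/3}\rfloor$. Let $\mathcal{C}$ be the likely
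event that $|z_l|<\sqrt n/2$ and at least $l\Pr(d(\xi)\neq0)/2$ of
$d(\xi_1),\ldots,d(\xi_l)$ are nonzero. Condition on
$\xi_{l+1},\xi_{l+2},\ldots$ and on each of $\xi_1,\ldots,\xi_l$ up to
switching its coordinates. This fixes every $|z_h|$ and decides
$\mathcal{C}$. If $\mathcal{C}$ holds, then it also decides
$\mathcal{A}_x$, and, for large $n$, the points $z$, $z'$, and $z''$
(if they exist) come after $z_l$. In that case, $d(z)+d(z')-d(z'')$ is
$d(z_l)$ plus a constant. The signs of the nonzero terms of $d(z_l)$
are still independent and uniform. By Erd\H{o}s's form of the
Littlewood--Offord inequality \cite{Erdos}, $d(z_l)$ takes any one
value with probability $O(l^{-1/2})$. With Inequality (\ref{eq:ville}),
we get
$$\Pr(\mathcal{A}_x\cap\mathcal{B}_y\cap\mathcal{C})
=O(n^{2\varepsilon-7/6}).$$
There are $O(n\log^2n)$ pairs $(x,y)$ and $\varepsilon<1/12$, so the
sum of these probabilities tends to $0$.
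\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
The proportion of connected fundamental lattice path matroids on $[n]$
that are $\cG$ unique tends to $1$ as $n\to\infty$.
\end{thm}

\begin{proof}
Fix $k\geq4$ and $J$, and distinct balanced functions
$\sigma_1,\ldots,\sigma_J$. Set $a=(k-1,1)$ and $b=(1,1)$. For every
balanced $\sigma$, we have $\sigma(b)<0<\sigma(a)$ and
$\sigma(2a+b)>0$. Call $M\in\cF_n$ \emph{$\alpha$-good} if it has
exactly one $\sigma_\alpha$-optimal pair $(i,j)$, the nodes $c_i$ and
$c_{j-1}$ are lower corners, $c_{i+1}$ and $c_j$ are upper corners, and
$c_{i+1}-c_i=c_j-c_{j-1}=a$. Rotating the diagram preserves being
$\alpha$-good and being typical.

Suppose that $M$ is typical, is $\alpha$-good for some $\alpha$, and
has no flacet of type $a$. By (T2), we may assume, after a rotation,
that $|c_i|>n/2$. With (T3), all hypotheses of Theorem
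\ref{thm:criterion} hold, so $M$ is $\cG$ unique. We bound the number
of other matroids.

If $M$ has a flacet of type $a$, then $a$ is an upper corner of $M$ or
of its rotation. The walk can reach $a$ in just $k$ ways, each of
probability $3^{-k}$. So the proportion of such matroids is at most
$36k3^{-k}$.

Let $\mathcal{N}$ be the set of typical matroids in $\cF_n$ that are
not $\alpha$-good for any $\alpha$. Given $M\in\mathcal{N}$ and
$\alpha\in[J]$, choose a $\sigma_\alpha$-optimal pair $(i,j)$. By (T2),
$c_i$ and $c_j$ are corners. Replace $c_i$ by four nodes with
successive differences $b,a,a$, and replace $c_j$ by four nodes with
successive differences $a,a,b$, keeping all other differences. In each
group of four, give the first and last nodes the label of the node that
was replaced, and label the second lower and the third upper. Property
($*$) still holds, so we get a matroid $M_\alpha\in\cF_{n+g}$, where
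$g=4k+4$.

We claim that $M_\alpha$ is $\alpha$-good. In $M$, the node $c_i$
minimizes $\sigma_\alpha$ among $c_0,\ldots,c_j$, and $c_j$ maximizes
it among $c_i,\ldots,c_{s+1}$. In $M_\alpha$, let $c$ be the second
node of the first group and $c'$ the third node of the second group.
Then $c$ is the unique minimizer among the nodes up to $c'$, and $c'$
is the unique maximizer among the nodes from $c$ on. Two nodes that
both precede $c$, or both follow $c'$, have the same difference as in
$M$, while $\sigma_\alpha(c'-c)>\sigma_\alpha(c_j-c_i)$. So $c$ and
$c'$ give the only $\sigma_\alpha$-optimal pair, which proves the
claim. This pair locates the two groups, so $M_\alpha$ and $\alpha$
determine $M$.

Next, suppose that $M_\alpha$ is typical and is $\alpha'$-good for some
$\alpha'\neq\alpha$. By (T1), the $\sigma_{\alpha'}$-optimal pair lies
entirely before the first group or entirely after the second, so it is
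present, unchanged, in $M$. Collapsing the two groups cannot increase
the value of $\sigma_{\alpha'}$ on any pair of nodes, since
$\sigma_{\alpha'}(2a+b)>0$. So $M$ is $\alpha'$-good, contrary to
having $M\in\mathcal{N}$.

It follows that, under the map $(M,\alpha)\mapsto M_\alpha$, each
typical member of $\cF_{n+g}$ has at most one preimage, and each other
member has at most $J$. By Lemma \ref{lem:typical},
$$J\,|\mathcal{N}|\leq(1+o(1))\,|\cF_{n+g}|=(3^g+o(1))\,|\cF_n|.$$
So the upper limit, as $n\to\infty$, of the proportion of matroids in
$\cF_n$ that are not $\cG$ unique is at most
$$36k3^{-k}+3^{4k+4}/J.$$
Letting $J\to\infty$ and then $k\to\infty$ completes the proof.
\end{proof}

A lattice path matroid that is not fundamental is not configuration
unique \cite[Theorem 4.3 and Corollary 4.8]{BM}, so it is not $\cG$
unique. This gives the following count.

\begin{cor}
The number of connected lattice path matroids on $[n]$, with the usual
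order, that are $\cG$ unique is $(1+o(1))\,3^{n-2}/2$.
\end{cor}

The proof of Theorem \ref{thm:criterion} depends on a parallel
connection, so it says nothing about the $3$-connected members of
$\cF_n$. We know of no fundamental lattice path matroid that fails to
be $\cG$ unique. For the Tutte polynomial there is one already on seven
elements. The matroid in $\cF_7$ of type $(4,3)$ with upper corner
$(1,1)$ and lower corner $(2,1)$ has the parallel class $\{1,2\}$ and
the line $\{4,5,6,7\}$. Compare it with the rank-$3$ matroid on $[7]$
that has the parallel class $\{1,2\}$ and the lines $\{1,2,4,6\}$,
$\{3,4,5\}$, and $\{3,6,7\}$. In each, the dependent nonspanning sets
are one pair, nine triples, and one set of size four, and all but the
pair have rank two. So these non-isomorphic matroids have the same
Tutte polynomial.

\end{document}
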